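\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Weak convergence of the Betti numbers and Euler characteristic of a digitized fractional Brownian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sample a fractional Brownian surface with Hurst parameter $H$ on a grid of mesh $1/n$, and count the components of the sets where it lies above and below a fixed level. We expand the two counts in terms of the local time $L$ at that level and finitely many related random variables. For all $H$ outside an explicit countable set, the remainder divided by $n^{1-H/2}$ converges stably to $\sqrt L$ times an independent, nondegenerate Gaussian vector. The Euler characteristic has a mixed Gaussian limit if $H>2/3$, and converges to an explicit multiple of the derivative of the local time if $H<2/3$. The proof uses a martingale decomposition over scales and Gaussian integration by parts.
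\end{abstract}

\section{Introduction}
Let $X=\{X(x),x\in\R^2\}$ be a fractional Brownian surface with Hurst parameter $H\in(0,1)$, that is, a continuous centered Gaussian field with $X(0)=0$ and $\E(X(x)-X(y))^2=|x-y|^{2H}$. Suppose $X$ is observed at the points of $n^{-1}\Z^2$ in the square $Q=[1,2]^2$. Cut each grid square along its diagonal of slope one, and let $X^{(n)}$ be the piecewise linear interpolation of the data. For a level $u\in\R$, the numbers of islands and lakes are
\[N_n^\pm=\text{number of connected components of }\{x\in Q:\ \pm(X^{(n)}(x)-u)>0\}.\]
Apart from lakes that reach $\partial Q$, these are the two Betti numbers of the excursion set $\{X^{(n)}\ge u\}$. We write $\chi_n$ for the Euler characteristic of this set. The model goes back to Mandelbrot \cite{Man}, whose number-area rule predicts that $N_n^+$ is of order $n^{2-H}$. The question we address is how these quantities fluctuate.

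For stationary Gaussian fields on growing domains, Nazarov and Sodin \cite{NS} proved a law of large numbers for the component count. Beliaev, McAuley and Muirhead \cite{BMM} obtained a central limit theorem for smooth fields with quickly decaying correlations; see also \cite{Mc}, and \cite{EL} for the Euler characteristic. The closest work on strongly correlated fields is that of McAuley and Muirhead \cite{MM}. They found the limit laws of the cluster count for the discrete Gaussian free field in dimension $d\ge3$, at non-critical levels, where large bounded clusters are very rare. None of these results applies to $X$, whose correlations do not decay and which has islands of every size. For local quantities, the effect of digitization has been studied mostly on smooth fields \cite{BD,CDO}.

With one parameter instead of two, the analogous statistic is the number of level crossings, and it is governed by the local time \cite{Az,PR}. Jacod \cite{Jac} proved stable limit theorems for such statistics of diffusions. For additive functionals of fractional Brownian motion, Jaramillo, Nourdin and Peccati \cite{JNP} found that derivatives of the local time appear in the error, and mixed Gaussian limits are proved in \cite{JNNP}.

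In this paper we find the limit law of $(N_n^+,N_n^-)$. Let $L=L(u)$ be the local time of $X$ on $Q$. The statement is simplest for $2/5<H<2/3$, a range that contains L\'evy's Brownian surface. There we prove that, stably and jointly in the two signs,
\begin{equation}\label{intro}
\frac{N_n^\pm-a_0n^{2-H}L(u)\pm a_1n^{2-2H}L'(u)}{n^{1-H/2}}\longrightarrow\sqrt{L(u)}\;\cN^\pm,\qquad a_1=\frac{\sqrt{2^H-4^{H-1}}}{4\pi},
\end{equation}
where $a_0>0$ and $(\cN^+,\cN^-)$ is a nondegenerate centered Gaussian vector independent of $X$. To our knowledge, no limit law was known for these counts, for any $H$. We first prove a limit theorem for arbitrary bounded local statistics of the level set, with an error bound that is uniform in the size of the observation window. It has three applications:
\begin{itemize}
\item the numbers of islands and lakes, where \eqref{intro} holds with a suitable finite centering for all $H$ outside a countable set;
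\item the Euler characteristic, for which $n^{H/2-1}\chi_n$ has a mixed Gaussian limit if $H>2/3$, while $n^{2H-2}\chi_n\to-2a_1L'(u)$ if $H<2/3$; and
\item the perimeter of the excursion set.
\end{itemize}
At the exceptional values of $H$ we bound the remainder by $n^{1-H/2}\sqrt{\log n}$, but we do not identify its limit.

The paper is organized as follows. Section 2 decomposes $X$ into scales, constructs the centering terms and gives a criterion for stable convergence. Section 3 treats local statistics. Section 4 contains the applications. Its main step is to sort the islands by diameter, and to bound the number of large ones by the number of sign changes along a few lines. Four longer proofs are collected in Section 5.

Several tools are borrowed. Finite range decompositions, and the separation of finitely many relevant terms, come from the renormalization group (see \cite{BGM}). Writing a cluster count as a sum over sites is classical, and is also the starting point of \cite{MM}. The differential equation in Lemma \ref{clt} is the device of \cite{Bol}, which is used for mixed Gaussian limits in \cite{NoNu}.

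\section{Preliminaries and notation}
Throughout, $\beta=1-H/2$, and $\|\cdot\|_2$ is the norm of $L^2(\Omega)$. The letters $c$ and $C$ stand for positive constants whose values may vary. They do not depend on $n$ or on the scales $\eps,\rho$. We use the Cameron--Martin formula, and Fernique's theorem that a continuous seminorm of a Gaussian random element has Gaussian tails.

\subsection{Decomposition into scales}
Fix a smooth radial function $h\ge0$ supported in $\{|y|<1/2\}$. Put $\kappa=h*h$, and normalize $h$ by $2\int_0^\infty s^{2H-1}(\kappa(0)-\kappa(e_1/s))\,ds=1$. Let $W$ be a white noise on $\R^2\times(0,\infty)$. For $0\le\rho\le\rho'<\infty$ define
\begin{align*}
Y_{\rho,\rho'}(x)&=\int_{\R^2\times(\rho,\rho')}s^{H-\frac32}\,h\Big(\frac{x-y}s\Big)\,W(dy,ds),\\
Z_\rho(x)&=\int_{\R^2\times(\rho,\infty)}s^{H-\frac32}\Big[h\Big(\frac{x-y}s\Big)-h\Big(\frac{-y}s\Big)\Big]W(dy,ds).
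\end{align*}
The field $Y_{\rho,\rho'}$ is stationary, with covariance $\int_\rho^{\rho'}s^{2H-1}\kappa((x-x')/s)\,ds$. Its value at $x$ involves $W$ only on $\{|y-x|<\rho'/2\}\times(\rho,\rho')$. We have $Z_\rho=Y_{\rho,\rho'}-Y_{\rho,\rho'}(0)+Z_{\rho'}$, with $Z_{\rho'}$ independent of $Y_{\rho,\rho'}$. All these fields are continuous, and smooth if $\rho>0$. By the normalization, $Z_0$ is a fractional Brownian surface, and we take $X=Z_0$. Write $Y=Y_{0,1}$ and $Z=Z_1$, and let $p$ be the Gaussian density with mean zero and variance $v=\E Y(0)^2$.

Define the scaling operators
\[T_{x,\rho}f(y)=\rho^{-H}f(x+\rho y),\qquad T_\rho=T_{0,\rho}.\]
The fields $T_{x,\rho}Y_{s\rho,s'\rho}$ have the same joint law as the $Y_{s,s'}$, and $T_{x,\rho}(Z_{s\rho}-Z_{s\rho}(x))$ has the law of $Z_s$.

For $0\le\rho\le1$, let $\F_\rho$ be generated by $W$ outside the set $\{|y|>1/2\}\times(0,\rho)$, and put
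\[X_\rho=Y_{\rho,1}+Z+\zeta-u,\qquad\text{where }\zeta=-Y(0).\]
Thus $X_0=X-u$, the field $X_\rho$ is $\F_\rho$-measurable, and $\F_\rho$ increases to $\sigma(W)$ as $\rho\downarrow0$. On the region $\{|x|>1\}$, the field $X_{\rho'}-X_\rho=Y_{\rho',\rho}$ is independent of $\F_\rho$ for $\rho'\le\rho$, and the fields $X_\rho-\zeta$ are independent of $\zeta$. Let $B$ be the closed disc of radius $4$ about the origin, and let $\rho_0=1/10$. Then $x+\rho B$ lies in that region whenever $x\in Q$ and $\rho\le\rho_0$.

On $\cS=C^2(B)$ we use the seminorm, norm and weights
\[[\vp]=\sup_B\big(|\nabla\vp|+|\nabla^2\vp|\big),\qquad\|\vp\|=|\vp(0)|+[\vp],\qquad\omega_A(\vp)=e^{-|\vp(0)|+A[\vp]}.\]
Let $\nu$ be the $\sigma$-finite measure on $\cS$ given by $\nu(\Psi)=\int_\R\E\Psi(a+Z)\,da$. Then $\nu(\omega_A^q)<\infty$ for all $A,q>0$. Finally, set
\[\vp_{x,\rho}=T_{x,\rho}X_\rho\in\cS,\qquad Q_n=[1,2)^2\cap n^{-1}\Z^2.\]

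\begin{lemma}\label{basic}
Let $0<\rho\le\rho_0$. The following hold with $C$ independent of $u$.
\begin{enumerate}[(a)]
\item For $x\in Q$ and Borel $\Psi\ge0$, we have $\E\Psi(\vp_{x,\rho})\le C\rho^H\nu(\Psi)$.
\item Let $m$ be Lebesgue measure on a Borel subset of $Q$, or, if $\rho\ge1/n$, the uniform probability on $Q_n$. Suppose $\eta_x$ is determined by $\F_\rho$ and by $W$ on $\{|y-x|<5\rho\}\times(0,\rho)$. Then
\[\Big\|\int\big(\eta_x-\E[\eta_x|\F_\rho]\big)\,m(dx)\Big\|_2\le C\rho\,m(Q)^{1/2}\sup_x\|\eta_x\|_2.\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\vp_{x,\rho}-\vp_{x,\rho}(0)$ has the law of $Z$. Both it and $X_\rho(x)-\zeta$ are determined by the restriction of $X_\rho-\zeta$ to $\{|x|>1\}$, which is independent of $\zeta$. Given this restriction, $\vp_{x,\rho}(0)$ has a density bounded by $C\rho^H$. This proves (a). For (b), $\eta_x$ and $\eta_{x'}$ are conditionally independent given $\F_\rho$ if $|x-x'|\ge10\rho$, and a disc of radius $10\rho$ has $m$-measure at most $C\rho^2$.
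\end{proof}

\subsection{The local time and related martingales}
We use an index $\alpha$ that is either an integer $k\ge0$ or a nonzero multi-index $\mu=(\mu_1,\mu_2)$, and we write $|\alpha|$ for $k$ or $\mu_1+\mu_2$. Set
\begin{align*}
\delta_k&=kH,& A_k(\vp)&=p^{(k)}(\vp(0)),\\
\delta_\mu&=|\mu|(1-H),& A_\mu(\vp)&=p(\vp(0))\,\E\big(\nabla\vp(0)+i\nabla Z(0)\big)^\mu.
\end{align*}
The last expectation is a real Hermite polynomial in $\nabla\vp(0)$. Since $p$ has Gaussian decay, for $|y|\le1$ we have
\begin{equation}\label{Abound}
|A_\alpha(\vp)|\le C\omega_2(\vp),\qquad|A_\alpha(\vp(y+\cdot))-A_\alpha(\vp)|\le C|y|\,\omega_2(\vp).
\end{equation}
For a Borel set $Q'\subset Q$ and $0<\rho\le\rho_0$, define
\[L^\rho_\alpha(Q')=\rho^{-H-\delta_\alpha}\int_{Q'}A_\alpha(\vp_{x,\rho})\,dx.\]
We omit $Q'$ when $Q'=Q$.

\begin{lemma}\label{mart}
For $\rho'\le\rho$ we have $\E[L^{\rho'}_\alpha(Q')|\F_\rho]=L^\rho_\alpha(Q')$. If $\delta_\alpha<\beta$, then $L^\rho_\alpha(Q')$ has a limit $L_\alpha(Q')$ in $L^2(\Omega)$ as $\rho\to0$, and
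\[\|L_\alpha(Q')-L^\rho_\alpha(Q')\|_2\le C|Q'|^{1/2}\rho^{\beta-\delta_\alpha}.\]
If $\delta_\alpha=\beta$, then $\|L^\rho_\alpha\|_2\le C|\log\rho|^{1/2}$.
\end{lemma}
\begin{proof}
Let $p_\rho$ be the density of $Y_{0,\rho}(0)$, and let primes on fields denote independent copies. By scaling, the normalized integrand equals
\[p_\rho^{(k)}(X_\rho(x))\qquad\text{or}\qquad p_\rho(X_\rho(x))\,\E'\big(\nabla X_\rho(x)+i\nabla Z'_\rho(0)\big)^\mu.\]
By stationarity, $Y_{\rho',\rho}(x)$ and $\nabla Y_{\rho',\rho}(x)$ are independent. Averaging over the first turns $p_{\rho'}$ into $p_\rho$. Averaging over the second turns $Z'_{\rho'}$ into $Z'_\rho$, because $\E(\xi+g+ig')^\mu=\xi^\mu$ for independent copies $g,g'$ of a centered Gaussian vector. This gives the martingale property. By Lemma \ref{basic} and \eqref{Abound},
\[\|L^{\rho/2}_\alpha(Q')-L^\rho_\alpha(Q')\|_2\le C\rho\,|Q'|^{1/2}\rho^{-H-\delta_\alpha}\rho^{H/2}=C|Q'|^{1/2}\rho^{\beta-\delta_\alpha}.\]
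Summing these orthogonal increments over dyadic scales gives both bounds.
\end{proof}

\begin{remark}
The estimates are uniform in $u$, and $L^\rho_k=(-\partial_u)^kL^\rho_0$. Hence $L_k=(-\partial_u)^kL_0$ in $L^2(\Omega)$ when $kH<\beta$. For a test function $\psi$, letting $\rho\to0$ gives $\int\psi(u)L_0\,du=\int_Q\psi(X(x))\,dx$. Thus $L:=L_0$ is the local time. Also $\E L=\E L_0^{\rho_0}>0$.
\end{remark}

\subsection{Criteria for stable convergence}
\begin{definition}
We write $D_n\Rightarrow MN(\sigma^2)$ if $\E D_n^2\to\sigma^2\E L$ and
\[\E\big[Fe^{itD_n}\big]\longrightarrow\E\big[Fe^{-t^2\sigma^2L/2}\big]\]
for all $t\in\R$ and all bounded $\sigma(W)$-measurable $F$. The second condition says that $D_n$ converges stably to $\sigma\sqrt L\,\cN$, with $\cN$ standard normal and independent of $W$.
\end{definition}

\begin{remark}\label{approx}
Suppose $D_{n,\Lambda}\Rightarrow MN(\sigma_\Lambda^2)$ for each $\Lambda$, and $\limsup_n\|D_n-D_{n,\Lambda}\|_2\to0$ as $\Lambda\to\infty$. Since $\|D_{n,\Lambda}\|_2\to\sigma_\Lambda(\E L)^{1/2}$, the numbers $\sigma_\Lambda$ form a Cauchy sequence. If $\sigma$ is their limit, then $D_n\Rightarrow MN(\sigma^2)$.
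\end{remark}

\begin{lemma}\label{clt}
Let $\xi_x$ be centered random variables indexed by the vertices of a finite graph with degrees at most $d$. Assume that subfamilies indexed by disjoint sets with no edge between them are independent. If $S=\sum_x\xi_x$ and $s^2=\E S^2$, then
\[\big|\E e^{itS}-e^{-t^2s^2/2}\big|\le C_{t,d}\Big(\sum_x\E|\xi_x|^3+\Big(\sum_x\E\xi_x^4\Big)^{1/2}\Big).\]
\end{lemma}
\begin{proof}
Let $f(t)=\E e^{itS}$, and let $S_x$ be the sum of $\xi_x$ and its neighbors. Since $\xi_x$ is independent of $S-S_x$,
\[f'(t)=i\sum_x\E\big[\xi_xe^{itS}(1-e^{-itS_x})\big]=-t\,\E\Big[e^{itS}\sum_x\xi_xS_x\Big]+O\Big(t^2\sum_x\E|\xi_x|S_x^2\Big).\]
The sum $\sum_x\xi_xS_x$ has mean $s^2$ and variance at most $C_d\sum_x\E\xi_x^4$. So $|f'(r)+rs^2f(r)|$ obeys the stated bound for $|r|\le|t|$. Integrating this linear equation gives the result.
\end{proof}

\section{Convergence of local statistics}
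\subsection{Conditions on the functional}
Consider a map $G:C(B)\to\R$ such that
\begin{enumerate}[(i)]
\item $G$ is bounded and Borel measurable;
\item $G(f)=0$ whenever $f$ has no zero in $B$.
\end{enumerate}
If $\vp+Y$ has a zero in $B$, then $\sup_B|Y|\ge|\vp(0)|-4[\vp]$. Therefore
\[\|G\|:=\sup_{\vp\in\cS}\frac{\|G(\vp+Y)\|_2}{\omega_4(\vp)}<\infty.\]
By conditioning on $\F_\eps$ and using Lemma \ref{basic}.a,
\begin{equation}\label{Gnorm}
\|G(T_{x,\eps}X_0)\|_2\le C\|G\|\,\eps^{H/2},\qquad x\in Q,\ \eps\le\rho_0.
\end{equation}
In Lemma \ref{taylor} we attach to $G$ real constants $c_\alpha(G)$, which do not depend on $u$. For $2/n\le\eps\le\rho_0$, define
\begin{align*}
S_{n,\eps}(G)&=n^{-2}\eps^{-H}\sum_{x\in Q_n}G(T_{x,\eps}X_0),\\
R_{n,\eps}(G)&=S_{n,\eps}(G)-\sum_{\delta_\alpha<\beta}c_\alpha(G)\,\eps^{\delta_\alpha}L_\alpha.
\end{align*}
Our last condition is void except for countably many $H$:
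\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item $c_\alpha(G)=0$ for every $\alpha$ with $\delta_\alpha=\beta$.
\end{enumerate}

\begin{theorem}\label{main}
\begin{enumerate}[(a)]
\item If $G$ satisfies (i)--(iii) and $2/n\le\eps\le\rho_0$, then
\[\|R_{n,\eps}(G)\|_2\le C\|G\|\,\eps^\beta,\]
with $C$ independent of $G$. Without (iii), the bound holds with an additional factor $|\log\eps|^{1/2}$.
\item If $G_1,\dots,G_m$ satisfy (i)--(iii) and $\ell_1,\dots,\ell_m\ge2$, then
\[D_n:=n^\beta\sum_{j=1}^mR_{n,\ell_j/n}(G_j)\Rightarrow MN(\sigma^2)\]
for some $\sigma\ge0$ that does not depend on $u$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first expand the conditional expectation of one summand given $\F_\rho$. The expansion shows that scales much larger than $\eps$ contribute only through the $L_\alpha$. What is left is, conditionally, a sum of locally dependent terms, to which Lemma \ref{clt} applies.

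Fix an integer $J$ with $J\min(H,1-H)\ge1$. Let $\cK$ be the class of $J$ times continuously differentiable maps $K:\cS\to\R$ for which
\[\|K\|_\cK=\max_{0\le j\le J}\ \sup_{\vp\in\cS}\frac{\|D^jK(\vp)\|}{\omega_4(\vp)}<\infty.\]
Although $G$ need not be continuous, integration by parts makes its conditional expectation smooth.

\begin{lemma}\label{smooth}
If $G$ satisfies (i) and (ii), then $K_G(\vp)=\E G(\vp+Y)$ belongs to $\cK$, and $\|K_G\|_\cK\le C\|G\|$.
\end{lemma}
\begin{proof}
The spectral density of $Y$ is a multiple of $\int_0^1s^{2H+1}|\hat h(s\xi)|^2ds$. Since $\hat h(0)>0$, it is at least $c(1+|\xi|)^{-2-2H}$. Hence the Sobolev space $H^2(\R^2)$ embeds continuously in the Cameron--Martin space of $Y$. Composing with an extension operator, we obtain a bounded linear map $\psi\mapsto\tilde\psi$ from $\cS$ to $L^2(\R^2\times(0,1))$, such that shifting $W$ by $\tilde\psi$ adds $\psi$ to $Y$ on $B$. Denoting multiple Wiener integrals by $I_j$, we have
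\[K_G(\vp+\psi)=\E\Big[G(\vp+Y)e^{W(\tilde\psi)-\frac12\|\tilde\psi\|^2}\Big]=\sum_{j\ge0}\frac1{j!}\E\big[G(\vp+Y)I_j(\tilde\psi^{\otimes j})\big].\]
The $j$th term is a homogeneous polynomial in $\psi$, bounded by $(C\|\psi\|)^j\|G\|\omega_4(\vp)/\sqrt{j!}$. The lemma follows.
\end{proof}

\subsection{Taylor expansion of the conditional expectation}
For $K\in\cK$ and $0<\theta\le1$, put
\[K^\theta(\vp)=\theta^{-H}\,\E K\big(T_\theta(\vp+Y_{\theta,1})\big).\]
By scaling, for $\eps\le\rho\le\rho_0$ and $x\in Q$,
\begin{equation}\label{cond}
\E[G(T_{x,\eps}X_0)|\F_\eps]=K_G(\vp_{x,\eps}),\qquad\E[\eps^{-H}K(\vp_{x,\eps})|\F_\rho]=\rho^{-H}K^{\eps/\rho}(\vp_{x,\rho}).
\end{equation}

\begin{lemma}\label{taylor}
There are bounded linear functionals $c_\alpha$ on $\cK$, for $|\alpha|<J$, with $c_0(K)=\nu(K)$, such that
\[\Big|K^\theta(\vp)-\sum_{|\alpha|<J}c_\alpha(K)\,\theta^{\delta_\alpha}A_\alpha(\vp)\Big|\le C\theta\,\|K\|_\cK\,\omega_5(\vp)\]
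for all $0<\theta\le1$ and $\vp\in\cS$. Replacing $K(\vp)$ by $K(-\vp)$ multiplies $c_\alpha(K)$ by $(-1)^{|\alpha|}$. If $K$ is invariant under $\vp\mapsto\vp(-\,\cdot)$, then $c_\mu(K)=0$ for odd $|\mu|$.
\end{lemma}

We postpone the proof to Section 5, and set $c_\alpha(G)=c_\alpha(K_G)$. Note that $\delta_\alpha\le\beta$ implies $|\alpha|<J$.

\subsection{Estimates for the coarse scales}
Define $\gamma>0$ by $\beta+\gamma=\min(\{\delta_\alpha:\delta_\alpha>\beta\}\cup\{1\})$.

\begin{lemma}\label{coarse}
For $K\in\cK$ and $2/n\le\eps\le\rho\le\rho_0$, let
\[M^\rho=n^{-2}\rho^{-H}\sum_{x\in Q_n}K^{\eps/\rho}(\vp_{x,\rho})-\sum_{\delta_\alpha\le\beta}c_\alpha(K)\,\eps^{\delta_\alpha}L^\rho_\alpha.\]
Then $M^\rho=\E[M^\eps|\F_\rho]$ and $\|M^\rho\|_2\le C\|K\|_\cK\,\eps^\beta(\eps/\rho)^\gamma$.
\end{lemma}
\begin{proof}
The identity follows from \eqref{cond} and Lemma \ref{mart}. Assume $\|K\|_\cK=1$, let $\theta=\eps/\rho$, and let $\square_x=x+[0,1/n)^2$. We have $M^\rho=n^{-2}\rho^{-H}\sum_x\eta_x$, where
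\[\eta_x=K^\theta(\vp_{x,\rho})-\sum_{\delta_\alpha\le\beta}c_\alpha(K)\,\theta^{\delta_\alpha}\,n^2\!\int_{\square_x}A_\alpha(\vp_{x',\rho})\,dx'.\]
For $x'\in\square_x$ we have $|x'-x|/\rho\le\theta$. So \eqref{Abound} and Lemma \ref{taylor} give $|\eta_x|\le C\theta^{\beta+\gamma}\omega_5(\vp_{x,\rho})$, and then $\|\eta_x\|_2\le C\theta^{\beta+\gamma}\rho^{H/2}$ by Lemma \ref{basic}.a.

If $2\rho>\rho_0$, then $\theta\le C\eps$ and the claim follows at once. Otherwise, Lemma \ref{basic}.b at scale $2\rho$ gives
\[\|M^\rho-M^{2\rho}\|_2\le C\rho^{1-H/2}\theta^{\beta+\gamma}=C\eps^\beta(\eps/\rho)^\gamma.\]
It remains to sum over the scales $\rho,2\rho,4\rho,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.a]
Write $S=S_{n,\eps}(G)$ and take $K=K_G$. Then $R_{n,\eps}(G)$ equals
\[(S-\E[S|\F_\eps])+M^\eps+\sum_{\delta_\alpha<\beta}c_\alpha(G)\eps^{\delta_\alpha}(L^\eps_\alpha-L_\alpha)+\sum_{\delta_\alpha=\beta}c_\alpha(G)\eps^\beta L^\eps_\alpha.\]
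The first term has norm at most $C\|G\|\eps^\beta$, by Lemma \ref{basic}.b and \eqref{Gnorm}. Lemmas \ref{smooth} and \ref{coarse} give the same bound for the second, and Lemma \ref{mart} controls the last two.
\end{proof}

\subsection{Weak convergence of the fine scale part}
The conditional variance will be handled by a law of large numbers.

\begin{lemma}\label{lln}
Let $V\in L^1(\nu)$, $\Lambda\ge2$ and $\rho=\Lambda/n$. Then, as $n\to\infty$,
\[n^{-2}\rho^{-H}\sum_{x\in Q_n}V(\vp_{x,\rho})\longrightarrow\nu(V)L\quad\text{in }L^1(\Omega).\]
\end{lemma}
\begin{proof}
For $V\in\cK$, use Lemma \ref{coarse} with $\eps=\rho$, and Lemma \ref{mart}. The class $\cK$ contains the maps $F(\vp(0),\vp(y_1),\dots,\vp(y_k))$ with $F$ smooth and compactly supported, so it is dense in $L^1(\nu)$. By Lemma \ref{basic}.a, the left side has $L^1$ norm at most $C\nu(|V|)$, uniformly in $n$. The general case follows by approximation.
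\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.b]
Here constants may depend on the $G_j$ and $\ell_j$. Fix $\Lambda\ge4\max_j\ell_j$, and put $\rho=\Lambda/n$ and $\tau=1/(\Lambda n)$. Let $\tilde D_n$ be obtained from $D_n$ by replacing each $L_\alpha$ with $L_\alpha^\tau$, and set
\[D_{n,\Lambda}=\tilde D_n-\E[\tilde D_n|\F_\rho].\]
Lemma \ref{mart}, Lemma \ref{coarse} and condition (iii) give, for large $n$,
\[\|D_n-D_{n,\Lambda}\|_2\le C\sum_{\delta_\alpha<\beta}\Lambda^{\delta_\alpha-\beta}+C\Lambda^{-\gamma}.\]
By Remark \ref{approx}, it is enough to treat $D_{n,\Lambda}$ for fixed $\Lambda$. We have
\[D_{n,\Lambda}=n^{-\beta}\sum_{x\in Q_n}\big(\eta_x-\E[\eta_x|\F_\rho]\big),\]
where, with constants $d_\alpha$ that do not depend on $n$,
\[\eta_x=\sum_j\ell_j^{-H}G_j(T_{x,\ell_j/n}X_0)-\sum_{\delta_\alpha<\beta}d_\alpha\,n^2\!\int_{\square_x}A_\alpha(\vp_{x',\tau})\,dx'.\]
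The variable $\eta_x$ is a fixed function of the restrictions to the unit disc of
\[\vp_{x,\rho}+T_{x,\rho}Y_{0,\rho}\qquad\text{and}\qquad\vp_{x,\rho}+T_{x,\rho}Y_{\tau,\rho}.\]
The two added fields are independent of $\F_\rho$, and have the joint law of $(Y,Y_{\Lambda^{-2},1})$. Given $\F_\rho$, the $\eta_x$ therefore satisfy the independence hypothesis of Lemma \ref{clt} for the graph joining points at distance less than $3\rho$. Its degrees are bounded independently of $n$.

Let $|x'-x|<3\rho$. The first sum in $\eta_{x'}$ is bounded, and vanishes unless $T_{x,\rho}X_0$ has a zero in $B$. The second is at most $C\omega_5(T_{x,\rho}X_\tau)$. Hence
\begin{equation}\label{moments}
\E[|\eta_{x'}|^q\,|\F_\rho]\le\Psi(\vp_{x,\rho})\quad(q=2,3,4),\qquad\Psi=C_\Lambda(\omega_5+\omega_5^4)\in L^1(\nu).
\end{equation}
It follows that
\[\sum_{x'\in n^{-1}\Z^2,\ |x'-x|<3\rho}\operatorname{Cov}(\eta_x,\eta_{x'}|\F_\rho)=V(\vp_{x,\rho}),\]
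for a function $V$ with $|V|\le C\Psi$ that does not depend on $n$, $x$ or $u$. Only $O(n)$ sites $x$ have such a neighbor outside $Q_n$. By Lemma \ref{basic}.a, they contribute $O(n^{1-H-2\beta})=O(1/n)$ in $L^1(\Omega)$ to the conditional variance of $D_{n,\Lambda}$. Since $n^{-2\beta}=\Lambda^Hn^{-2}\rho^{-H}$, Lemma \ref{lln} gives
\[\E[D_{n,\Lambda}^2|\F_\rho]\longrightarrow\sigma_\Lambda^2L\quad\text{in }L^1(\Omega),\qquad\sigma_\Lambda^2=\Lambda^H\nu(V).\]
Now apply Lemma \ref{clt} conditionally on $\F_\rho$. By \eqref{moments} and Lemma \ref{basic}.a, the sums of third and fourth moments have expectations $O(n^{-\beta})$ and $O(n^{-2\beta})$. Thus
\[\E[e^{itD_{n,\Lambda}}|\F_\rho]\longrightarrow e^{-t^2\sigma_\Lambda^2L/2}\quad\text{in }L^1(\Omega).\]
This gives the required limit of $\E[Fe^{itD_{n,\Lambda}}]$ when $F$ is $\F_{\rho'}$-measurable for some $\rho'>0$. Martingale convergence extends it to all bounded $F$. Hence $D_{n,\Lambda}\Rightarrow MN(\sigma_\Lambda^2)$.
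\end{proof}

\section{Applications to the excursion set}
\subsection{Islands and lakes}
The exceptional values of $H$ form the set
\[\mathcal H=\Big\{\frac2{2k+1}:k\ge1\Big\}\cup\Big\{\frac{4j-2}{4j-1}:j\ge1\Big\}.\]
These are the values for which $\beta=\delta_k$ for some $k$, or $\beta=\delta_\mu$ for some $\mu$ with $|\mu|$ even.

\begin{theorem}\label{islands}
There are constants $a_\alpha$, independent of $u$, with $a_0>0$ and $a_\mu=0$ for odd $|\mu|$, such that the following holds with
\[C_n^\pm=\sum_{\delta_\alpha<\beta}(\pm1)^{|\alpha|}a_\alpha\,n^{2-H-\delta_\alpha}L_\alpha.\]
\begin{enumerate}[(a)]
\item For every $H\in(0,1)$, we have $\|N_n^\pm-C_n^\pm\|_2=O(n^\beta\sqrt{\log n})$. In particular, $n^{H-2}N_n^\pm\to a_0L$ in $L^2(\Omega)$.
\item If $H\notin\mathcal H$, then
\[n^{-\beta}\big(N_n^+-C_n^+,\ N_n^--C_n^-\big)\longrightarrow\sqrt L\,(\cN^+,\cN^-)\]
stably and with convergence of second moments. Here $(\cN^+,\cN^-)$ is a centered Gaussian vector independent of $X$, whose covariance matrix is positive definite and does not depend on $u$.
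\item If $H$ is not of the form $2/(2k+1)$ with $k$ odd, then
\[n^{-\beta}\big(N_n^+-N_n^--C_n^++C_n^-\big)\Rightarrow MN(\sigma^2)\quad\text{with }\sigma>0.\]
\end{enumerate}
\end{theorem}

For $H<2/3$, the centering contains only the local time and its derivatives. For $H>2/3$, it contains $L$ and the $L_\mu$ with $|\mu|$ even. We use two lemmas, both proved in Section 5.

\begin{lemma}\label{cross}
Let $0<b\le1$, and let $y_0,\dots,y_k$ be consecutive points at spacing $b$ on a line, all in the unit disc. Let $\Xi(f)$ be the number of $j$ for which exactly one of $f(y_j)$, $f(y_{j+1})$ is positive. Then $\|\Xi\|\le Cb^{-(1-3H/4)}$.
\end{lemma}

\begin{lemma}\label{nondeg}
Let $\lambda=(\lambda_+,\lambda_-)\ne0$, and let $F_n$ be a linear combination of the variables $n^{2-H-\delta_\alpha}L_\alpha$, $\delta_\alpha<\beta$, with coefficients independent of $n$. Then
\[\liminf_{n\to\infty}n^{-\beta}\|\lambda_+N_n^++\lambda_-N_n^--F_n\|_2>0.\]
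\end{lemma}

\begin{proof}[Proof of Theorem \ref{islands}]
Call two grid sites neighbors if they are joined by an edge of the triangulation, and call a site positive if $X>u$ there. A \emph{cluster} is a connected component of the set of positive sites. The positive part of each triangle is convex, so $N_n^+$ is the number of clusters of the grid restricted to $Q$.

The number of clusters that meet a horizontal or vertical grid segment exceeds the number of sign changes on the segment by at most one. Suppose the segment stays within distance $\rho_0/2$ of $Q$. Cover it by boundedly many discs of radius $\rho_0$ centered in $Q$. Lemma \ref{cross} and \eqref{Gnorm} then give
\begin{equation}\label{line}
\|\text{number of clusters meeting the segment}\|_2\le Cn^{1-3H/4}.
\end{equation}
This is $o(n^\beta)$, and it applies equally to clusters of negative sites.

\medskip\noindent{\em Sorting by diameter.}
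A finite cluster has \emph{class} $r\in\{1,2,4,\dots\}$ if $r$ is the least power of two that bounds its $\ell^\infty$ diameter in grid units. Given $f\in C(B)$, declare $z\in\Z^2$ positive if $f(z/(5r))>0$, and put
\[G_r^+(f)=\frac{r^2}{(2r+1)^2}\sum_{I\text{ of class }r}\frac{|I\cap[-r,r]^2|}{|I|},\qquad G_r^-(f)=G_r^+(-f).\]
Only sites of $[-2r-1,2r+1]^2$ are involved, and these correspond to points of the unit disc. The functionals $G_r^\pm$ satisfy (i) and (ii), and they are invariant under $f\mapsto f(-\,\cdot)$. By Lemma \ref{taylor},
\begin{equation}\label{parity}
c_\alpha(G_r^-)=(-1)^{|\alpha|}c_\alpha(G_r^+),\qquad c_\mu(G_r^\pm)=0\ \text{ for odd }|\mu|.
\end{equation}

Let $M_r(f)$ count the clusters of class $r$ that meet $[-r,r]^2$, so that $0\le G_r^+\le M_r$. Each such cluster lies in $[-2r,2r]^2$, and meets a line on which one coordinate is a multiple of $\lceil r/2\rceil$. It therefore contains an endpoint of a sign change on one of at most $18$ segments. Different clusters give different sign changes. By Lemma \ref{cross},
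\begin{equation}\label{Mr}
\|G_r^\pm\|\le\|M_r\|\le Cr^{1-3H/4}.
\end{equation}

Let $r_n$ be the largest power of two with $5r_n\le\rho_0n$. For $r\le r_n$ and $\eps=5r/n$, define
\[U_r^\pm=r^{-2}\sum_{x\in Q_n}G_r^\pm(T_{x,\eps}X_0)=n^2r^{-2}\eps^HS_{n,\eps}(G_r^\pm).\]
Let $\tilde N_r$ be the number of clusters of class $r$ in the interior of $Q$. A cluster counted by $N_n^+$ but not by $\sum_{r\le r_n}\tilde N_r$ meets $\partial Q$ or has diameter greater than $r_n$. In either case it meets one of boundedly many segments, so \eqref{line} gives
\begin{equation}\label{big}
\Big\|N_n^+-\sum_{r\le r_n}\tilde N_r\Big\|_2=o(n^\beta).
\end{equation}

Each cluster of class $r$ contributes a number in $[0,1]$ to $U_r^+$. If it has no site within $r$ grid units of $\partial Q$, in the $\ell^\infty$ distance, then it contributes equally to $U_r^+$ and to $\tilde N_r$. That neighborhood of $\partial Q$ is covered by $O(n/r)$ translates of $[-r,r]^2$ centered on $\partial Q$. By \eqref{Gnorm} and \eqref{Mr},
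\begin{equation}\label{bdry}
\|U_r^+-\tilde N_r\|_2\le C\,\frac nr\,r^{1-3H/4}\Big(\frac rn\Big)^{H/2}=Cn^\beta r^{-H/4}.
\end{equation}
The same neighborhood is also covered by $O(r)$ grid segments. So for fixed $r$, the left side of \eqref{bdry} is $o(n^\beta)$, by \eqref{line}. Summing over dyadic $r$ by dominated convergence, and arguing in the same way for lakes, we obtain
\begin{equation}\label{decomp}
\Big\|N_n^\pm-\sum_{r\le r_n}U_r^\pm\Big\|_2=o(n^\beta).
\end{equation}

\medskip\noindent{\em The centering.}
For $\delta_\alpha<\beta$, set $a_{\alpha,r}=r^{-2}(5r)^{H+\delta_\alpha}c_\alpha(G_r^+)$. By \eqref{Mr},
\[|a_{\alpha,r}|\le Cr^{\delta_\alpha-\beta-H/4},\]
so $a_\alpha=\sum_ra_{\alpha,r}$ converges. Since $r_n\ge cn$, we also have
\[n^{2-H-\delta_\alpha}\sum_{r>r_n}|a_{\alpha,r}|\le Cn^{\beta-H/4}.\]
Each $c_0(G_r^+)=\nu(K_{G_r^+})$ is nonnegative. It is positive for $r=1$, because the values of $Y$ at distinct points have a nondegenerate joint law. Thus $a_0>0$. Combining these facts with \eqref{parity} and \eqref{decomp}, we get, for any $\lambda=(\lambda_+,\lambda_-)$,
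\begin{equation}\label{series}
n^{-\beta}\sum_\pm\lambda_\pm(N_n^\pm-C_n^\pm)=\sum_{r\le r_n}r^{-2}(5r)^H\,n^\beta R_{n,5r/n}(G_r^\lambda)+o(1)
\end{equation}
in $L^2(\Omega)$, where $G_r^\lambda=\lambda_+G_r^++\lambda_-G_r^-$.

\medskip\noindent{\em Passage to the limit.}
By Theorem \ref{main}.a and \eqref{Mr}, the term of index $r$ in \eqref{series} has norm at most $Cr^{-H/4}\sqrt{\log n}$. This proves (a).

By \eqref{parity}, $G_r^\lambda$ satisfies (iii) for every $\lambda$ under the hypothesis of (b), and for $\lambda=(1,-1)$ under the hypothesis of (c). The bound is then $Cr^{-H/4}$, uniformly in $n$. Apply Theorem \ref{main}.b to the sum over $r\le\Lambda$, and then Remark \ref{approx}. We find that the left side of \eqref{series} converges to $MN(\sigma(\lambda)^2)$, and Lemma \ref{nondeg} gives $\sigma(\lambda)>0$ for $\lambda\neq0$. This proves (c). In case (b), $\sigma(\lambda)^2$ is a limit of quadratic forms in $\lambda$, hence a quadratic form, and the Cram\'er--Wold device completes the proof.
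\end{proof}

\subsection{The Euler characteristic}
The first Betti number of $\{X^{(n)}\ge u\}$ is the number of lakes that do not reach $\partial Q$. So by \eqref{line},
\begin{equation}\label{chi}
\|\chi_n-(N_n^+-N_n^-)\|_2=o(n^\beta).
\end{equation}

\begin{corollary}\label{euler}
\begin{enumerate}[(a)]
\item If $H>2/3$, then $n^{H/2-1}\chi_n\Rightarrow MN(\sigma^2)$ with $\sigma>0$.
\item If $H<2/3$, then in $L^2(\Omega)$,
\[n^{2H-2}\chi_n\longrightarrow-\frac{\sqrt{2^H-4^{H-1}}}{2\pi}\,L'(u).\]
If moreover $H\ne2/(2k+1)$ for all odd $k$, then for some $\sigma>0$,
\[n^{H/2-1}\Big(\chi_n+2\sum_{k\text{ odd},\ kH<\beta}a_kn^{2-(k+1)H}L^{(k)}(u)\Big)\Rightarrow MN(\sigma^2).\]
\end{enumerate}
\end{corollary}

Everything here except the value of the constant follows from \eqref{chi} and Theorem \ref{islands}. Indeed, only odd $k$ with $kH<\beta$ survive in $C_n^+-C_n^-$, and $H<\beta$ exactly when $H<2/3$. The constant is given by the next lemma, which also completes the proof of \eqref{intro}.

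\begin{lemma}\label{const}
If $H<2/3$, then $a_1=\sqrt{2^H-4^{H-1}}/(4\pi)$.
\end{lemma}

\subsection{The perimeter}
Let $P_n$ be the length of $\{x\in Q:X^{(n)}(x)=u\}$. Let $G(f)$ be twice the length of the zero set of the piecewise linear interpolation of $f$ on $[0,\frac12]^2$, with $G(f)=0$ if $f$ vanishes at a corner. Then $G$ satisfies (i) and (ii), and almost surely $P_n=2^Hn^{1-H}S_{n,2/n}(G)$. Since $G$ is even, $c_\alpha(G)=0$ for odd $|\alpha|$. Theorem \ref{main} gives the following.

\begin{corollary}
For every $H$, we have $n^{H-1}P_n\to2^Hc_0(G)L$ in $L^2(\Omega)$. If $H\notin\mathcal H$, then for some $\sigma\ge0$,
\[n^{H/2}\Big(P_n-\sum_{\delta_\alpha<\beta}2^{H+\delta_\alpha}c_\alpha(G)\,n^{1-H-\delta_\alpha}L_\alpha\Big)\Rightarrow MN(\sigma^2).\]
\end{corollary}

\section{Proof of Some Technical Lemmas}

\subsection{Proof of Lemma \ref{taylor}}
Assume $\|K\|_\cK=1$. For $\theta>1/2$, the inequality $\omega_4(T_\theta f)\le\omega_4(f)$ gives $|K^\theta|\le C\omega_4$, and the estimate follows from \eqref{Abound}. So let $\theta\le1/2$, and put $s=\theta^H\le2^{-H}$ and $b=1/\theta$.

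\medskip\noindent{\em Conditioning on the value at the origin.}
The field $T_\theta(\vp+Y_{\theta,1})$ has the law of $T_\theta\vp+Y_{1,b}$. The variable $\tilde t=sY_{1,b}(0)$ has variance $v_s=v(1-s^2)$. Let $q_s$ be its density. Define
\[\Gamma_b(y)=\tfrac12\E\big(Y_{1,b}(y)-Y_{1,b}(0)\big)^2,\qquad\Gamma(y)=\tfrac12\E Z(y)^2.\]
Gaussian regression gives $Y_{1,b}-Y_{1,b}(0)=U-s\tilde t\,\Gamma_b/v_s$, with $U$ independent of $\tilde t$. We condition on $\tilde t=t$ and change to the variable $a=(\vp(0)+t)/s$. This yields
\begin{equation}\label{rep}
K^\theta(\vp)=\int_\R q_s(t)\,\E K(a+m+U)\,da,
\end{equation}
where
\[t=sa-\vp(0),\qquad m=T_\theta(\vp-\vp(0))-st\,\Gamma_b/v_s.\]
We have $Z=U+V$, where $V=Z_b-s\tilde t\,\Gamma_b/v_s$ is independent of $U$. Let $V'=T_\theta Z'-st'\Gamma_b/v_s$ be an independent copy of $V$, where $Z'$ and $t'$ are independent copies of $Z$ and $\tilde t$.

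The functions $m,U,V,V'$ all vanish at the origin. With $\epsilon=\theta^{\min(H,1-H)}$, we have
\[\|m\|\le\theta^{1-H}[\vp]+Cs|t|,\qquad\|V'\|\le C\epsilon([Z']+|t'|).\]
In particular, $[U]$, $\|V\|/\epsilon$ and $\|V'\|/\epsilon$ have exponential moments of all orders, uniformly in $\theta$. Call a quantity \emph{negligible} if it is bounded by $C\theta\,e^{-|a|+5[\vp]+C|t|}$. Since
\begin{equation}\label{absorb}
q_s(t)e^{C|t|}\le C'e^{-|t|}\le C'e^{-|\vp(0)|+2^{-H}|a|},
\end{equation}
a negligible error in the expectation in \eqref{rep} changes $K^\theta(\vp)$ by at most $C\theta\omega_5(\vp)$.

\medskip\noindent{\em Replacing $U$ by $Z$.}
Extend the derivatives of $K$ to complex multilinear forms. We claim that, up to a negligible error,
\begin{equation}\label{imag}
\E K(a+m+U)=\sum_{j<J}\frac1{j!}\,\E\,D^jK(a+Z)\big[(m+iV')^{\otimes j}\big].
\end{equation}
To see this, expand both sides about $a+U$, keeping the terms of total degree less than $J$ in $m,V,V'$. The remainders are negligible because $\epsilon^J\le\theta$. The two sides become
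\[\sum_{j<J}\frac1{j!}\,\E\,D^jK(a+U)[m^{\otimes j}]\qquad\text{and}\qquad\sum_{j<J}\frac1{j!}\,\E\,D^jK(a+U)\big[(m+V+iV')^{\otimes j}\big].\]
These are equal. Indeed, $V+iV'$ is independent of $U$, and its law is invariant under multiplication by $e^{i\psi}$ for real $\psi$. So every term containing it has mean zero.

\medskip\noindent{\em Separating the two families of terms.}
If $f\in\cS$ and $f(0)=0$, then $T_\theta f$ differs from $y\mapsto\theta^{1-H}\nabla f(0)\cdot y$ by at most $C\theta^{2-H}[f]$ in norm. Also, $\Gamma-\Gamma_b=\theta^{-2H}\Gamma(\theta\,\cdot)$ has norm $O(\theta^{2-2H})$. Therefore
\[(m+iV')(y)=\theta^{1-H}\big(\nabla\vp(0)+i\nabla Z'(0)\big)\cdot y-s\,\frac{t+it'}{v_s}\,\Gamma(y)+e(y),\]
with $\|e\|\le C\theta([\vp]+[Z']+|t|+|t'|)$. Substitute this in \eqref{imag}. Terms containing $e$ are negligible. So are terms containing both of the other summands, since $\theta^{1-H}s=\theta$. Define
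\[k_j(a)=\E\,D^jK(a+Z)[\Gamma^{\otimes j}],\qquad k_\mu(a)=\E\,D^{|\mu|}K(a+Z)\big[y_1^{\otimes\mu_1}\otimes y_2^{\otimes\mu_2}\big].\]
These functions are bounded by $Ce^{-|a|}$. By the Hermite identity $q_s(t)\,\E(-(t+it')/v_s)^j=q_s^{(j)}(t)$, we obtain, up to $O(\theta\omega_5(\vp))$,
\begin{align*}
K^\theta(\vp)&=\sum_{j<J}\frac{s^j}{j!}\int k_j(a)\,q_s^{(j)}(sa-\vp(0))\,da\\
&\quad+\sum_{|\mu|<J}\frac{\theta^{\delta_\mu}}{\mu!}\,\E\big(\nabla\vp(0)+i\nabla Z(0)\big)^\mu\int k_\mu(a)\,q_s(sa-\vp(0))\,da.
\end{align*}

Define polynomials $\pi_l$ by $\sum_lz^l\pi_l(a)=e^{za-vz^2/2}$. The Fourier representation of $q_s$ shows that the Taylor series of $q_s^{(j)}(sa-\vp(0))$ in $s$ is
\[\sum_ls^l\pi_l(a)\,p^{(j+l)}(-\vp(0)).\]
As in \eqref{absorb}, the remainder of order $l$ is at most $Cs^l(1+|a|)^le^{-|\vp(0)|+2^{-H}|a|}$. In the first sum we keep the terms with $j+l<J$, and in the second we keep only $l=0$. Since $s^J\le\theta$ and $\theta^{\delta_\mu}s\le\theta$, the error is again $O(\theta\omega_5(\vp))$. This proves the expansion, with
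\[c_k(K)=(-1)^k\sum_{j+l=k}\frac1{j!}\int\pi_l(a)k_j(a)\,da,\qquad c_\mu(K)=\frac1{\mu!}\int k_\mu(a)\,da.\]
In particular, $c_0(K)=\nu(K)$. The symmetry statements follow from these formulas, because $\pi_l$ has the parity of $l$, and $-Z$ and $Z(-\,\cdot)$ have the same law as $Z$.

\subsection{Proof of Lemma \ref{cross}}
Let $f=\vp+Y$, $\Xi=\Xi(f)$ and $\iota=H/8$. Note that $\Xi\le2/b$. The increments $Y(y_{j+1})-Y(y_j)$ have variance at most $b^{2H}$. Outside an event of probability $Cb^2$, they are therefore all at most $b^{H-\iota}$ in absolute value. In that case, a sign change at $j$ forces
\[|f(y_j)|\le d:=(1+[\vp])\,b^{H-\iota}.\]
For $y\neq y'$ in the unit disc, the covariance $C_Y$ of $Y(y)$ and $Y(y')$ is nonnegative, and
\[v-C_Y\ge\kappa(0)\int_0^{|y-y'|\wedge1}s^{2H-1}ds.\]
So the joint density of $(f(y),f(y'))$ is at most $C|y-y'|^{-H}$. Since $d\ge b$, it follows that
\[\E\Xi^2\le C+C\frac db+Cd^2\sum_{j\ne j'}(|j-j'|b)^{-H}\le C(1+[\vp])^2\,b^{-2(1-H+\iota)}.\]
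By H\"older's inequality and the bound $\Xi^{2+\iota}\le Cb^{-\iota}\Xi^2$,
\[\|\Xi\|_2\le\big(\E\Xi^{2+\iota}\big)^{\frac1{2+\iota}}\,\Prob(\Xi\ne0)^{\frac\iota{4+2\iota}}\le C(1+[\vp])\,b^{-(1-H+\frac32\iota)}\,\Prob(\Xi\ne0)^{\frac\iota{4+2\iota}}.\]
If $\Xi\ne0$, then $\sup_B|Y|\ge|\vp(0)|-[\vp]$. By Fernique's theorem, the last factor is thus at most $C\omega_1(\vp)$. As $\frac32\iota<\frac H4$, the lemma follows.

\subsection{Proof of Lemma \ref{nondeg}}
We assume $\lambda_+\ne0$. If only $\lambda_-\ne0$, reverse all the signs below. Let $N=\lambda_+N_n^++\lambda_-N_n^-$ and $\rho=\vartheta/n$, where $\vartheta\in(0,1/4]$ will be chosen small. The constants in this proof do not depend on $\vartheta$.

The variables $\xi_x=Y_{0,\rho}(x)$, for grid sites $x\in Q$, are independent of each other and of $\F_\rho$. Hence the operators
\[\Pi_xF=\E[F|\F_\rho,\xi_x]-\E[F|\F_\rho]\]
are mutually orthogonal projections, and
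\begin{equation}\label{bessel}
\|N-F_n\|_2^2\ge\sum_x\|\Pi_x(N-F_n)\|_2^2.
\end{equation}
Fix a site $x$ in the interior of $Q$, and let $Q'$ be the disc of radius $\rho$ about $x$. The pair formed by $\F_\rho$ and $L_\alpha(Q\setminus Q')$ is independent of $\xi_x$, so $\Pi_xL_\alpha=\Pi_x(L_\alpha(Q')-L_\alpha^\rho(Q'))$. By Lemma \ref{mart},
\begin{equation}\label{projF}
\|\Pi_xF_n\|_2\le C\sum_{\delta_\alpha<\beta}n^{2\beta-\delta_\alpha}\rho^{1+\beta-\delta_\alpha}\le C\vartheta\,n^{-H/2}.
\end{equation}

Let $\Delta_x$ be the change in $N$ when the sign at $x$ is switched from negative to positive. It is bounded, and depends only on the other signs. Therefore
\[\Pi_xN=\big({\bf1}_{\{X_0(x)>0\}}-\Prob(X_0(x)>0|\F_\rho)\big)\,\E[\Delta_x|\F_\rho].\]
The six neighbors of $x$ form a cycle, so $\Delta_x=\lambda_+$ when they are all negative. Consider the $\F_\rho$-measurable event
\[\mathcal E=\big\{|X_\rho(x)|\le\rho^H,\ \ X_\rho(x')-X_\rho(x)\le-2n^{-H}\text{ for all neighbors }x'\big\}.\]
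Recall that $\xi_x$ has variance $v\rho^{2H}$. On $\mathcal E$, the indicator above has conditional variance at least $c$. Also on $\mathcal E$, the conditional probability that some neighbor is positive tends to zero uniformly as $\vartheta\to0$. For small $\vartheta$ we then have $|\E[\Delta_x|\F_\rho]|\ge|\lambda_+|/2$ on $\mathcal E$, and so $\|\Pi_xN\|_2^2\ge c\,\Prob(\mathcal E)$.

The six increments $n^H(X_\rho(x')-X_\rho(x))$ have the law of
\[Y_{\vartheta,1/2}(z)-Y_{\vartheta,1/2}(0)+Z_{1/2}(z),\]
where $z$ runs over the neighbors of $0$ in $\Z^2$. The seven values of $Y_{\vartheta,1/2}$ are independent, with variances bounded above and below. So the increments satisfy the condition in $\mathcal E$ with probability at least $c$. For a large constant $M$, this remains true if we also require $|X_\rho(x)-\zeta|\le M$. These conditions are independent of $\zeta$, whose density is bounded below on $[-M-1,M+1]$. Hence $\Prob(\mathcal E)\ge c\rho^H$.

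Together with \eqref{projF}, this gives
\[\|\Pi_x(N-F_n)\|_2\ge(c\vartheta^{H/2}-C\vartheta)\,n^{-H/2}.\]
Fix $\vartheta$ so small that the first factor is positive, and sum over the $(n-1)^2$ interior sites in \eqref{bessel}. Since $2-H=2\beta$, the lemma follows.

\subsection{Proof of Lemma \ref{const}}
The number $\chi_n$ is the alternating sum of the numbers of positive vertices, edges and triangles. Assign to each triangle one sixth of each of its vertices and one half of each of its edges. It then receives $1/6$ if exactly one vertex is positive, $-1/6$ if exactly two are, and $0$ otherwise. Let $G(f)$ be the sum of these amounts over the triangle with vertices $0$, $e_1/2$, $(e_1+e_2)/2$ and its reflection in the origin.

The difference between $\chi_n$ and $\sum_{x\in Q_n}G(T_{x,2/n}X_0)$ is bounded by a constant times one plus the number of triangles within distance $2/n$ of $\partial Q$ that have vertices of both signs. By \eqref{Gnorm}, it is $O(n^{1-H})$ in $L^1(\Omega)$. The map $K_G$ is odd and invariant under $\vp\mapsto\vp(-\,\cdot)$, so $c_\alpha(G)=0$ unless $\alpha$ is an odd integer. Theorem \ref{main}.a now gives $n^{2H-2}\chi_n\to4^Hc_1(G)L_1$ in $L^1(\Omega)$. On the other hand, the limit is $2a_1L_1$, by Theorem \ref{islands}.a and \eqref{chi}. Since $\E L_1\ne0$ for $u\ne0$, we have $2a_1=4^Hc_1(G)$.

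To compute $c_1(G)$, apply Lemma \ref{taylor} to the constant function $\vp\equiv t$, multiply by $t$ and integrate over $t\in\R$. The integral $\int tA_\alpha(t)\,dt$ equals $-1$ for $\alpha=1$, and $0$ otherwise. Hence
\begin{equation}\label{c1}
\int_\R t\,\E G(T_\theta(t+Y))\,dt=-c_1(G)\,\theta^{2H}+O(\theta^{1+H}).
\end{equation}
Let $m_1\le m_2\le m_3$ be the ordered values of $Y$ at $0$, $\theta e_1/2$ and $\theta(e_1+e_2)/2$. The two triangles contribute equally, so the left side of \eqref{c1} is
\[\frac13\,\E\Big(\int_{-m_3}^{-m_2}t\,dt-\int_{-m_2}^{-m_1}t\,dt\Big)=\frac12\,(\E m_2^2-v).\]

The three values of $Y$ have equal variance, and span a triangle in $L^2(\Omega)$. Let $\mathcal A$ be its area, $R$ its circumradius, and $\psi_1,\psi_2,\psi_3$ its angles. Its circumcenter $Y_*$ is orthogonal to its plane. So the three values can be written as $Y_*+R|g|\cos(\phi-\phi_j)$, where $g$ is a standard planar Gaussian vector with argument $\phi$, independent of $Y_*$. With a suitable orientation and cyclic indices, the $j$th value is the median exactly when $\phi-\phi_j\in(\psi_{j+2},\pi-\psi_{j+1})$ modulo $\pi$. Since $\E|g|^2=2$ and $v=\E Y_*^2+R^2$,
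\[\E m_2^2-v=\frac{R^2}\pi\sum_j\int_{\psi_{j+2}}^{\pi-\psi_{j+1}}\cos2\phi\,d\phi=-\frac{R^2}\pi\sum_j\sin2\psi_j=-\frac{2\mathcal A}\pi.\]
Finally, $\E(Y(y)-Y(y'))^2=|y-y'|^{2H}+O(|y-y'|^2)$. The sides of the triangle are thus asymptotic to $(\theta/2)^H$ times $1$, $1$ and $2^{H/2}$, and
\[\mathcal A\sim\tfrac12(\theta/2)^{2H}\sqrt{2^H-4^{H-1}}\qquad\text{as }\theta\to0.\]
Comparing with \eqref{c1} gives $4^Hc_1(G)=\sqrt{2^H-4^{H-1}}/(2\pi)$, which proves the lemma.

\begin{thebibliography}{99}
\bibitem{Az} J.-M. Aza\"is, Conditions for convergence of number of crossings to the local time. Application to stable processes with independent increments and to Gaussian processes, \emph{Probab. Math. Statist.} 11 (1990).
\bibitem{BMM} D. Beliaev, M. McAuley and S. Muirhead, A central limit theorem for the number of excursion set components of Gaussian fields, \emph{Ann. Probab.} 52 (2024); arXiv:2205.09085.
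\bibitem{BD} H. Bierm\'e and A. Desolneux, The effect of discretization on the mean geometry of a 2D random field, \emph{Ann. H. Lebesgue} 4 (2021).
\bibitem{Bol} E. Bolthausen, On the central limit theorem for stationary mixing random fields, \emph{Ann. Probab.} 10 (1982).
\bibitem{BGM} D. Brydges, G. Guadagni and P. K. Mitter, Finite range decomposition of Gaussian processes, \emph{J. Stat. Phys.} 115 (2004).
\bibitem{CDO} R. Cotsakis, E. Di Bernardino and T. Opitz, On the perimeter estimation of pixelated excursion sets of 2D anisotropic random fields, arXiv:2307.15529.
\bibitem{EL} A. Estrade and J. R. Le\'on, A central limit theorem for the Euler characteristic of a Gaussian excursion set, \emph{Ann. Probab.} 44 (2016).
\bibitem{Jac} J. Jacod, Rates of convergence to the local time of a diffusion, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 34 (1998).
\bibitem{JNNP} A. Jaramillo, I. Nourdin, D. Nualart and G. Peccati, Limit theorems for additive functionals of the fractional Brownian motion, \emph{Ann. Probab.} 51 (2023).
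\bibitem{JNP} A. Jaramillo, I. Nourdin and G. Peccati, Approximation of fractional local times: zero energy and derivatives, \emph{Ann. Appl. Probab.} 31 (2021); arXiv:1903.08683.
\bibitem{Man} B. B. Mandelbrot, Stochastic models for the Earth's relief, the shape and the fractal dimension of the coastlines, and the number-area rule for islands, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975).
\bibitem{Mc} M. McAuley, Limit theorems for non-local functionals of smooth Gaussian fields via quasi-association, arXiv:2601.04002.
\bibitem{MM} M. McAuley and S. Muirhead, Limit theorems for the number of sign and level-set clusters of the Gaussian free field, arXiv:2501.14707.
\bibitem{NS} F. Nazarov and M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, \emph{J. Math. Phys. Anal. Geom.} 12 (2016).
\bibitem{NoNu} I. Nourdin and D. Nualart, Central limit theorems for multiple Skorokhod integrals, \emph{J. Theoret. Probab.} 23 (2010).
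\bibitem{PR} M. Podolskij and M. Rosenbaum, Comment on: Limit of random measures associated with the increments of a Brownian semimartingale, \emph{J. Financ. Econom.} 16 (2018).
\end{thebibliography}

\end{document}
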